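\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{A short proof of the rainbow matching theorem\\ for 3-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu, Yu, and Yuan showed that, for large $n\in 3\mathbb{Z}$, any $n/3$ three-uniform hypergraphs on the same $n$ vertices, each of minimum vertex degree greater than $\binom{n-1}{2}-\binom{2n/3}{2}$, admit a rainbow matching. Their proof relies on hypergraph containers, fractional matchings, two rounds of randomization, and the nibble. We give a short, self-contained proof that uses none of these. Apart from counting and exchanges of at most eight matching edges, it needs only a union bound and K\"onig's theorem for graphs on six vertices.
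\end{abstract}

\section{Introduction}

We write $[k]$ for $\{1,\ldots,k\}$. A {\it $k$-graph} $H$ has a vertex set $V(H)$ and a family of $k$-element subsets of $V(H)$, called edges. The number of edges is $e(H)$, the subgraph induced by a set $S$ is $H[S]$, and $\delta_1(H)$ is the least number of edges through a vertex. A {\it matching} $M$ is a family of disjoint edges. It covers a set $V(M)$ of vertices, and it is {\it perfect} if $V(M)=V(H)$.

Bollob\'as, Daykin, and Erd\H{o}s \cite{BDE} found the minimum vertex degree that forces a matching of a given small size. For perfect matchings in 3-graphs, the threshold was determined asymptotically by H\`an, Person, and Schacht \cite{HPS}, and exactly by K\"uhn, Osthus, and Treglown \cite{KOT} and by Khan \cite{Kh}. A recent preprint of Han, Lu, Wang, and Yuan \cite{HLWY} gives the exact thresholds for every uniformity.

A {\it rainbow matching} for hypergraphs $F_1,\ldots,F_t$ is a choice of disjoint edges $e_1,\ldots,e_t$ with $e_i$ in $F_i$. Lu, Yu, and Yuan \cite{LYY} proved the following theorem. The case $F_1=\cdots=F_{n/3}$ is the perfect matching theorem of \cite{Kh,KOT}.

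\begin{theorem}[Lu, Yu, and Yuan]\label{main}
For all sufficiently large $n\in3\mathbb{Z}$ the following holds. If $F_1,\ldots,F_{n/3}$ are $3$-graphs on the same set of $n$ vertices and
\[
\delta_1(F_i)>\binom{n-1}{2}-\binom{2n/3}{2}\qquad\text{for all } i\in[n/3],
\]
then $F_1,\ldots,F_{n/3}$ have a rainbow matching.
\end{theorem}

The inequality must be strict, as one sees by letting every $F_i$ consist of all triples that meet one fixed set of $n/3-1$ vertices. Later work treats 4-graphs \cite{LWY}, 3-partite 3-graphs \cite{LW}, and $\ell$-degrees in $k$-graphs with $\ell\ge k/2$ \cite{You}. See \cite{GHMPS} for a general asymptotic theory. The only proof of Theorem~\ref{main} that we know of is the original one. It combines the container theorem, linear programming duality, a stability theorem for graph matchings, two rounds of random sampling, and Pippenger's theorem. The purpose of this paper is to give an elementary proof. We do not assume the theorem of \cite{Kh,KOT}, so we reprove it as well.

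We keep the reformulation introduced in \cite{LYY}. Let $m=n/3$, let $P$ be the common vertex set, and let $Q$ be a set of $m$ further vertices, called {\it colors}, one for each $F_i$. A {\it block} is a set consisting of one color and three vertices of $P$. Adding to every edge of every $F_i$ the color of $F_i$, we obtain a 4-graph $H$ whose edges are blocks and whose perfect matchings are the required rainbow matchings. For $c\in Q$ and $v\in P$, the {\it link} $L(c,v)$ is the graph on $P\setminus\{v\}$ in which $xy$ is an edge when $\{c,v,x,y\}$ is an edge of $H$. In these terms, Theorem~\ref{main} reads as follows.

\begin{theorem}\label{pm}
Let $m$ be sufficiently large, let $Q,P$ be disjoint sets with $|Q|=m$ and $|P|=3m$, and let $H$ be a $4$-graph on $Q\cup P$ whose edges are blocks. Suppose that
\begin{equation}\label{exact}
\text{every link of $H$ has fewer than $\tbinom{2m}{2}$ non-edges.}
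\end{equation}
Then $H$ has a perfect matching.
\end{theorem}

For the rest of the paper, $H$ satisfies the hypotheses of Theorem~\ref{pm}, we put
\[
k:=\lfloor m^{1/5}\rfloor,
\]
and all constants implied by $O(\cdot)$ and $\Omega(\cdot)$ are absolute. By (\ref{exact}), every link $L$ satisfies
\begin{equation}\label{approx}
e(L)>\binom{3m-1}{2}-\binom{2m}{2}=\frac52m^2-O(m).
\end{equation}

In Section 2, we prove Theorem~\ref{pm} when some $2m$ vertices of $P$, together with $Q$, span few edges. The plan is that of \cite{KOT,LYY}, but one greedy pass covers all atypical vertices and colors, and no rebalancing is needed afterwards. In Section 3, we build an absorbing matching. It has to absorb only $k$ blocks, so no concentration inequality or deletion step is required.

The main simplification is in Section 4, where one exchange argument replaces Sections 4 and 5 of \cite{LYY}. As H\`an, Person, and Schacht \cite{HPS} and K\"uhn, Osthus, and Treglown \cite{KOT} did for a single 3-graph, we study links between pairs of edges of a maximum matching. Two observations make this short. First, the links of $k$ uncovered color--vertex pairs can be merged into one graph, whose edges may then be used without regard to colors. Second, there is no need to determine the global structure of that graph: a bounded amount of information at each matching edge already yields the sparse set needed in Section 2. Section 5 puts the pieces together.

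\section{The extremal case}

We begin with the only step that needs the exact bound in (\ref{exact}). It is a rainbow form of the theorem of \cite{BDE}, and the proof condenses that of \cite[Lemma 2.1]{LYY}.

\begin{lemma}\label{small}
Let $0\le t\le m/14$, and let $C\subseteq Q$ and $S\subseteq P$ with $|C|=t$ and $|S|=2m+t$. Then $H[C\cup S]$ has a matching of size $t$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Let $t\ge1$, fix $c\in C$, and let $F$ be the 3-graph of all triples in $S$ that form an edge with $c$. By induction, for each $v\in S$ there is a matching $M_v$ of size $t-1$ in $H[C\cup S]$ that avoids $c$ and $v$.

Suppose there is no matching of size $t$. Then, for each $v$, every edge of $F$ meets the $3(t-1)$ vertices of $V(M_v)\cap S$. In particular, each $v$ has degree at most $3(t-1)|S|$ in $F$. Summing this bound over the vertices of any one set $V(M_v)\cap S$ gives $e(F)\le 9(t-1)^2|S|$. On the other hand, (\ref{exact}) gives
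\[
\delta_1(F)>\binom{2m+t-1}{2}-\binom{2m}{2}\ge 2m(t-1).
\]
So $e(F)>2m(t-1)|S|/3\ge 9(t-1)^2|S|$, a contradiction.
\end{proof}

The next lemma is a weak form of a theorem of Daykin and H\"aggkvist \cite{DH}. Similar exchanges appear in \cite{KOT,LYY}. A {\it transversal} of disjoint sets $V_0,\ldots,V_3$ is a 4-set with one vertex in each of them.

\begin{lemma}\label{partite}
Let $V_0,\ldots,V_3\subseteq V(H)$ be disjoint sets of size $s\ge4$. Suppose that each of their vertices lies in fewer than $(s-1)(s-2)(s-3)/4$ transversals that are not edges of $H$. Then $H[V_0\cup\cdots\cup V_3]$ has a perfect matching.
\end{lemma}

\begin{proof}
Partition $V_0\cup\cdots\cup V_3$ into transversals, as many as possible of them edges, and suppose that some part $T_0$ is not an edge. Take an ordered triple $(T_1,T_2,T_3)$ of distinct other parts. Repartition $T_0\cup\cdots\cup T_3$ into transversals $S_0,\ldots,S_3$, where $S_i$ takes its vertex in $V_j$ from $T_{i+j}$, with indices modulo 4.

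For fixed $i$, the set $S_i$ determines the triple and always contains the same vertex of $T_0$. Hence $S_i$ is a non-edge for fewer than a quarter of the $(s-1)(s-2)(s-3)$ triples. So for some triple all four $S_i$ are edges, contrary to the choice of the partition.
\end{proof}

We can now settle the extremal case. The opening count is standard; compare \cite[Lemma 4.2]{LYY} and \cite{HLWY}.

\begin{lemma}\label{extremal}
If some $U\subseteq P$ with $|U|=2m$ satisfies $e(H[Q\cup U])\le10^{-5}m^4$, then $H$ has a perfect matching.
\end{lemma}

\begin{proof}
Let $W=P\setminus U$, so $|W|=m$. Call a block {\it missing} if it meets both $U$ and $W$ and is not an edge. Let $c\in Q$, $u\in U$, and $L=L(c,u)$. Exactly $\binom{2m-1}{2}-e(L[U\setminus\{u\}])$ non-edges of $L$ lie inside $U$. So by (\ref{exact}), fewer than $2m+e(L[U\setminus\{u\}])$ non-edges of $L$ meet $W$. Summing over $c$ and $u$, we see that the number of missing blocks is at most
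\[
4m^3+3e(H[Q\cup U])\le 10^{-4}m^4 .
\]
Let $B$ be the set of vertices of $Q\cup P$ that lie in more than $m^3/100$ missing blocks. Then $|B|\le m/25$. Put $t=|W\cap B|$ and $W'=W\setminus B$, so that $|W'|=m-t$.

By Lemma~\ref{small} with $S=P\setminus W'$, there is a matching of size $t$ that avoids $W'$. We extend it to cover $B$, adding at most $|B|$ edges, each with at most one vertex in $W'$. Throughout this process the matching has at most $2m/25$ edges. As long as $B$ is not covered, choose uncovered vertices $c\in Q$ and $v\in P\setminus W'$, at least one of them in $B$. The number of pairs in $P$ that lie inside $W$ or contain a covered vertex is at most
\[
\binom m2+\frac{6m}{25}\cdot 3m<2m^2 .
\]
By (\ref{approx}), some edge $xy$ of $L(c,v)$ is of neither kind, and we add $\{c,v,x,y\}$.

Let $N$ be the resulting matching, and let $s=m-|N|\ge 23m/25$. It leaves $s$ colors and $3s$ vertices of $P$ uncovered. Among the latter, at least $(m-t)-(|N|-t)=s$ lie in $W'$, and at least $2m-3|N|\ge s$ lie in $U$. We may therefore partition the uncovered vertices into four sets of size $s$,
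\[
V_0\subseteq Q,\qquad V_1\subseteq W',\qquad V_2\subseteq U,\qquad V_3\subseteq P .
\]
Whatever $V_3$ is, every transversal is either an edge or a missing block. As $N$ covers $B$, each uncovered vertex lies in at most $m^3/100<(s-1)(s-2)(s-3)/4$ missing blocks. So Lemma~\ref{partite} extends $N$ to a perfect matching.
\end{proof}

\section{Absorbing lemma}

The absorbing method is due to R\"odl, Ruci\'nski, and Szemer\'edi; see \cite{RRS}. We use the three-edge absorbers of \cite[Lemma 3.1]{LYY}, which are analogues of those in \cite{HPS}. We need so few of them that randomly chosen ones are disjoint.

\begin{lemma}\label{absorb}
There is a matching $A$ of size $3k^2$ in $H$ with the following property: if $A$ is contained in a matching of size at least $m-k$, then $H$ has a perfect matching.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the set of matchings of size three in $H$, so $|\mathcal M|=O(m^{12})$. Say that $M\in\mathcal M$ {\it absorbs} a block $T$ if $V(M)\cap T=\emptyset$ and $H[V(M)\cup T]$ has a perfect matching.

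We first show that every block $T=\{c,x_1,x_2,x_3\}$, where $c\in Q$, is absorbed by $\Omega(m^{12})$ members of $\mathcal M$. By (\ref{approx}), there are $\Omega(m^3)$ edges $\{c,y_1,y_2,y_3\}$ that meet $T$ only in $c$. Choose one. Then, for $i=1,2,3$ in turn, choose a color $c_i$ and a common edge $q_i$ of $L(c_i,x_i)$ and $L(c_i,y_i)$, avoiding $T$ and all vertices chosen before. As $P$ has fewer than $9m^2/2$ pairs, any two links share at least $m^2/2-O(m)$ edges by (\ref{approx}). So each of these three steps can be made in $\Omega(m^3)$ ways. The three edges $\{c_i,y_i\}\cup q_i$ form a matching. It absorbs $T$, because it can be traded for the three edges $\{c_i,x_i\}\cup q_i$ and the edge $\{c,y_1,y_2,y_3\}$. Each matching arises at most $12!$ times, which gives the claimed count.

Thus $|\mathcal M|=\Omega(m^{12})$, and there is an absolute constant $\gamma>0$ such that each block is absorbed by at least $\gamma|\mathcal M|$ members of $\mathcal M$. Choose $k$ groups of $k$ members of $\mathcal M$, all $k^2$ choices being uniform and independent. Any member of $\mathcal M$ shares a vertex with $O(m^{11})$ members, so the probability that some two choices share a vertex is $O(k^4/m)$. The probability that some block is absorbed by no member of some group is $O(km^4(1-\gamma)^k)$. Both tend to zero. Fix an outcome in which neither event occurs, and let $A$ be the union of the chosen matchings.

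If a matching of size at least $m-k$ contains $A$, then its uncovered vertices split into at most $k$ blocks. Absorbing the $i$th block by a member of the $i$th group, for each $i$, gives a perfect matching.
\end{proof}

\section{Almost perfect matching}

We now show that either the absorbing matching extends far enough, or we are in the extremal case. The classification of bipartite graphs in Step 2 below is from \cite{HPS}, and the exchange on five blocks is the one in \cite[Claim 3]{KOT}. Padding a maximum matching with arbitrary blocks is also a known device; see \cite{You}, which follows \cite{MR}.

\begin{lemma}\label{almost}
Let $A$ be a matching of size $3k^2$ in $H$. Then either $A$ is contained in a matching of size at least $m-k$, or some $U\subseteq P$ with $|U|=2m$ satisfies $e(H[Q\cup U])=O(m^4/k)$.
\end{lemma}

\begin{proof}
Let $M$ be a largest matching that avoids $V(A)$, and suppose that $|A|+|M|<m-k$. Partition the vertices outside $V(A)\cup V(M)$ into blocks, and set aside $k$ of these blocks, with union $R$. Let $\B$ consist of the remaining ones together with the edges of $M$, so $|\B|=m-3k^2-k$. We have the following.
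\begin{itemize}
\item[(a)] For every $s$, the union of $R$ and any $s$ members of $\B$ contains no $s+1$ disjoint edges of $H$.
\end{itemize}
Indeed, such edges would avoid $V(A)$ and meet at most $s$ edges of $M$, so they could be used to enlarge $M$.

\medskip
\noindent{\it Step 1: Merging the links.}
From each of the $k$ blocks set aside, choose its color and one other vertex, and let $L_1,\ldots,L_k$ be the links of these $k$ disjoint pairs. Define a graph $G$ on $P$ by joining $x$ and $y$ if they lie in different members of $\B$ and $xy$ is an edge of at least eight of the $L_j$. To any eight or fewer edges of $G$ we can greedily assign distinct indices $j$ so that each edge lies in its $L_j$. Hence:
\begin{itemize}
\item[(b)] Any matching of at most eight edges in $G$ can be turned into a matching in $H$ by adding two vertices of $R$ to each edge.
\end{itemize}
All but $O(k^2m)$ pairs in $P$ join different members of $\B$. Therefore
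\[
\sum_{j=1}^k e(L_j)\le k\,e(G)+7\binom{3m}{2}+O(k^3m).
\]
Using (\ref{approx}) and $k^3\le m$, we get
\begin{equation}\label{dense}
e(G)\ge \frac52m^2-O(m^2/k).
\end{equation}

\noindent{\it Step 2: Pairs of blocks.}
For distinct $D,E\in\B$, let $G[D,E]$ be the bipartite subgraph of $G$ between the triples $D\cap P$ and $E\cap P$. By (a) and (b), it has no matching of size three. By K\"onig's theorem, some two vertices meet all of its edges. So if $G[D,E]$ has at least five edges, there are two possibilities.
\begin{itemize}
\item The two vertices lie in different blocks. Then $G[D,E]$ consists of all five pairs that meet them. We call $\{D,E\}$ a {\it cross}, and the two vertices its {\it centers}.
\item The two vertices lie in the same block, say $D$. Then $G[D,E]$ consists of at least five of the six pairs joining them to $E\cap P$. We draw an {\it arrow} $D\to E$. Note that two vertices of $D$ have neighbors in $E$, and that any two vertices of $E\cap P$ can be matched into $D$.
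\end{itemize}

We claim that there are at most $4m$ arrows. Call a block {\it popular} if it receives at least four arrows. The other blocks receive at most $3m$ arrows in total, so it suffices to show that no block $D$ sends arrows to two popular blocks $E_1,E_2$. If it did, we could choose $D_1$ and then $D_2$ so that
\[
D_1\to E_1\leftarrow D\to E_2\leftarrow D_2
\]
and the five blocks are distinct. Take two disjoint edges of $G$, one from $D$ to $E_1$ and one from $D$ to $E_2$. For $i=1,2$, match the other two vertices of $E_i\cap P$ into $D_i$. This gives six disjoint edges of $G$ within five blocks, contradicting (a) and (b).

Let $X$ be the number of crosses. By the claim, $e(G)\le4\binom m2+X+8m$. So (\ref{dense}) gives $X\ge m^2/2-O(m^2/k)$.

\medskip
\noindent{\it Step 3: The sparse set.}
Call $E\in\B$ {\it rich} if one of its vertices is a center of at least seven crosses, and fix such a vertex $w_E$. A block that is not rich belongs to at most 18 crosses. So if $r$ blocks are rich, then
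\[
X\le\binom r2+18m\le \frac{rm}{2}+18m,
\]
whence $r\ge m-O(m/k)$. Let $Z$ be the union of the sets $E\setminus\{w_E\}$ over all rich $E$. It consists of $r$ colors and $2r$ vertices of $P$.

We claim that no edge $f$ of $H[Z]$ meets four distinct members $E_1,\ldots,E_4$ of $\B$. Suppose otherwise. The $E_i$ are rich, so we can choose $D_1,\ldots,D_4\in\B$ in turn so that $\{D_i,E_i\}$ is a cross with $w_{E_i}$ as a center and all eight blocks are distinct. (Each $D_i$ has at least seven candidates and must avoid at most six blocks.) In the $i$th cross, join $w_{E_i}$ to a non-center vertex of $D_i\cap P$, and join the center in $D_i$ to a non-center vertex of $E_i\cap P$ that is not in $f$. The latter exists because $|f\cap E_i|=1$. We obtain eight disjoint edges of $G$ that avoid $f$. By (b), they extend to eight edges of $H$ that form a matching together with $f$. This contradicts (a) with $s=8$.

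Thus every edge of $H[Z]$ has two vertices in the same member of $\B$, and so $e(H[Z])=O(m^3)$. Extend $Z\cap P$ to a set $U\subseteq P$ of size $2m$. Only $3(m-r)=O(m/k)$ vertices of $Q\cup U$ lie outside $Z$, and each is in $O(m^3)$ edges. Hence $e(H[Q\cup U])=O(m^4/k)$.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem~\ref{pm}]
Take the matching $A$ from Lemma~\ref{absorb}. If $A$ is contained in a matching of size at least $m-k$, then $H$ has a perfect matching by that lemma. Otherwise, Lemma~\ref{almost} gives $U\subseteq P$ with $|U|=2m$ and $e(H[Q\cup U])=O(m^4/k)$. For large $m$ this is at most $10^{-5}m^4$, and $H$ has a perfect matching by Lemma~\ref{extremal}.
\end{proof}

For the 4-graph built from $F_1,\ldots,F_{n/3}$ in Section 1, condition (\ref{exact}) is precisely the degree condition of Theorem~\ref{main}. A perfect matching of this 4-graph uses each color once, so deleting the colors from its edges leaves a rainbow matching. This proves Theorem~\ref{main}.

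\end{document}
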